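\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Gr}{\mathsf{Gr}\,}
\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\cohproj}{\mathsf{cohproj}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\rk}{rk}
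\DeclareMathOperator{\ev}{ev}

\title[Noncommutative elliptic curves as cubic divisors]{Noncommutative elliptic curves as cubic divisors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Chan and Nyman which realise certain noncommutative elliptic curves as cubic divisors in noncommutative projective planes. Let $B$ be the endomorphism algebra of an elliptic helix of period 3 and $A$ its quadratic part. The homology of the Koszul complex of $A$ with coefficients in $B$ can be read off from the helix. It shows that the kernel of $A\to B$ is freely generated by cubic elements, and from this we deduce Koszulity, regularity and the Hilbert series. The existence and the ampleness of the Chan--Nyman helices both follow from one lemma on evaluation maps and one linear recursion.
\end{abstract}

\maketitle

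\section{Introduction}

A line bundle of degree three embeds an elliptic curve in the plane. Algebraically, if one keeps only the quadratic relations of its section ring $B$, one obtains a polynomial ring $A$, and $B$ is recovered from $A$ by killing a cubic form. Artin--Tate--Van den Bergh \cite{ATV} found that this persists for twisted homogeneous coordinate rings, with $A$ now Artin--Schelter regular. Bondal--Polishchuk \cite{BP} recast their theory in terms of $\bZ$-indexed algebras and sequences of objects called elliptic helices.

Chan--Nyman \cite{CN} extended this picture to helices of vector bundles for which $\Proj B$ is one of Polishchuk's noncommutative elliptic curves \cite{Pol04}. Their result has three parts, and we reprove all of them. The terminology is recalled in the body of the paper. The first part supplies the morphism of noncommutative spaces.

\begin{theorem}[{\cite[Theorem 1.1]{CN}}]\label{thm:adjoint}
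Let $\uL$ be a helix of length $n$ over a quadratic algebra $A$, with $B=\End(\uL)_{\geq0}$ locally finite. Assume that for some $m\geq0$ we have $\Ext^p(\cL_i,\cL_{i+l})=0$ for all $i$, all $p>0$ and all $l\geq m$. Then $-\otimes_AB$ and restriction of scalars descend to an adjoint pair of functors $\Proj A\rightleftarrows\Proj B$.
\end{theorem}

Now let $X$ be a smooth elliptic curve over an algebraically closed field $k$. The second part says that for an elliptic helix, this morphism is the inclusion of a cubic divisor in a plane.

\begin{theorem}[{\cite[Theorem 1.2]{CN}}]\label{thm:cubic}
Let $\uL$ be an elliptic helix of period 3 in $\Coh(X)$, let $B=\End(\uL)$, and let $A$ be the quadratic part of $B$.
\begin{enumerate}
\item The algebra $A$ is Koszul and 3-periodic. It is AS-regular of dimension three and Gorenstein parameter three.
\item The map $A\to B$ is onto, and Theorem~\ref{thm:adjoint} applies to it.
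\item If $B_{01},B_{12},B_{23}$ all have dimension $d$, then for every $i$,
\begin{align*}
\sum_n\dim A_{i,i+n}\,t^n&=\frac{1}{1-dt+dt^2-t^3},\\
\sum_n\dim B_{i,i+n}\,t^n&=\frac{1-t^3}{1-dt+dt^2-t^3}.
\end{align*}
\item There is a normal family of regular elements $g_i\in A_{i,i+3}$ which generates the kernel of $A\to B$.
\end{enumerate}
\end{theorem}

The third part provides the examples.

\begin{theorem}[{\cite[Theorem 1.3]{CN}}]\label{thm:examples}
Fix an odd integer $d>3$, line bundles $\cL_0,\cL_1$ on $X$ of degrees $0,d$, and an indecomposable bundle $\cL'_1$ of rank two and degree $d$. Up to isomorphism, exactly one elliptic helix $\uL$ of period 3 has terms $\cL_0$, $\cL_1$ and $\cL_2=R_{\cL_1}\cL'_1$. The algebra $B=\End(\uL)$ has $\dim B_{i,i+1}=d$ for all $i$. It is coherent and not noetherian. Moreover, $\Proj B$ is a noncommutative elliptic curve: the sequence $\uL$ is ample in Polishchuk's category $\sC^\theta$, and $\cohproj B\simeq\sC^\theta$, for the irrational number
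\[
\theta=\frac{-2d}{d-3+\sqrt{(d-3)(d+1)}}.
\]
\end{theorem}

The Ext hypothesis in Theorem~\ref{thm:adjoint} and the indecomposability of $\cL_1'$ are as in the body of \cite{CN}. The latter is necessary, since otherwise $\cL_2$ would decompose. We do not need completeness of the helix in Theorem~\ref{thm:adjoint}, nor any restriction on the characteristic of $k$.

In \cite{CN}, Theorem~\ref{thm:cubic} is proved in stages. Koszulity and regularity are imported from \cite[Theorem 7.4]{BP}, by way of a Frobenius algebra and its Koszul dual. The Hilbert series of $A$ and $B$ are then computed separately, generators of the kernel are found by analysing the relations of $B$ as in \cite[Section 7]{ATV}, and the two series are compared to see that the $g_i$ are regular. The sequel \cite{CN26} proves (4) without the equal dimension hypothesis of \cite{CN}; it too relies on \cite{BP} and on a computation of Hilbert series. Okawa--Ueda \cite{OU} obtain AS-regular algebras from much more general helices, using dg categories and Calabi--Yau completions. Their argument contains a derived counterpart of our sequence (\ref{eq:divisor}).

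We reverse the order and prove (4) first. The Koszul complex with coefficients in $B$ is just $\Hom$ applied to the helix, so its only higher homology comes from $\Ext^1(\cL_i,\cL_i)=k$. By Nakayama's lemma, the kernel of $A\to B$ is then \emph{free} on cubic generators, and the rest follows with no appeal to the theorem of Bondal--Polishchuk. The same complex proves Theorem~\ref{thm:adjoint}. The idea of lifting information from $B$ to $A$ through the cubic element is due to \cite{ATV}, and the relevant $\Ext$ group already appears in \cite{CN}, where it bounds the degrees of the generators of the kernel.

For Theorem~\ref{thm:examples}, the proof in \cite{CN} uses a filtration argument to establish mutability, estimates on explicit solutions of recursions to show that ranks stay positive, and the proof of \cite[Theorem 3.5]{Pol04} for ampleness. We use instead the familiar fact that the cone of an evaluation map is simple, which we prove in a few lines. It gives both mutability and ampleness. The numerical work reduces to the single identity $v_{i-1}+v_i+v_{i+1}=dv_i$ for the classes $v_i$ of the $\cL_i$.

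Apart from basic homological algebra and the standard facts on elliptic curves listed in Section~\ref{sec:mutation}, the only result we quote is Polishchuk's general version of Serre's theorem (Theorem~\ref{thm:serre}).

\begin{notation}
We fix division rings $D_i$, $i\in\bZ$, over which tensor products are taken. From Section~\ref{sec:mutation} on, they all equal $k$. Our $\bZ$-indexed algebras $C=\bigoplus_{i\leq j}C_{ij}$ have $C_{ii}=D_i$ with unit $e_i$, and are \emph{locally finite}: each $C_{ij}$ is finite dimensional on both sides. Modules are graded, and $S_i$ is the right module $e_iC/(e_iC)_{>i}$.

Given a sequence of objects $\uL=(\cL_i)_{i\in\bZ}$, we put $\cE_i:=\cL_{-i}$ and $\End(\uL)_{ij}:=\Hom(\cE_j,\cE_i)$. The subalgebra of components with $i\leq j$ is $\End(\uL)_{\geq0}$.
\end{notation}

\section{Quadratic algebras and Koszul complexes}

In this section we recall the little Koszul theory that we need. Let $A$ be a \emph{quadratic} algebra, that is, one presented by the generators $V_i=A_{i,i+1}$ and relations $I_i\subseteq V_i\otimes V_{i+1}$. Put $W_i^0=D_i$, $W_i^1=V_i$, $W_i^2=I_i$, and
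\[
W_i^{p+1}=(W_i^p\otimes V_{i+p})\cap(W_i^{p-1}\otimes I_{i+p-1})\qquad(p\geq2).
\]
These are the duals of the components of the Koszul dual algebra. A left $A$-module $N=\bigoplus N_i$ has \emph{Koszul complexes}
\[
K_i(N)\colon\quad\cdots\to W_i^3\otimes N_{i+3}\to I_i\otimes N_{i+2}\to V_i\otimes N_{i+1}\to N_i\to0,
\]
where $N_i$ is in homological degree $0$ and the differential lets the last tensor factor of $W_i^p$ act on $N$. Each $K_i$ is an exact functor. We call $A$ \emph{Koszul} if $K_i(A)=\bigoplus_jK_i(Ae_j)$ resolves $S_i$ for every $i$.

\begin{lemma}\label{lem:nakayama}
Let $N$ be a left $A$-module.
\begin{enumerate}
\item For $p=0,1$ we have $H_pK_i(N)=\Tor_p^A(S_i,N)$.
\item Suppose $N_i=0$ for $i\gg0$. Homogeneous lifts of bases of the spaces $H_0K_i(N)$ generate $N$. If $H_1K_i(N)=0$ for all $i$, they generate it freely.
\end{enumerate}
\end{lemma}

\begin{proof}
The presentation of $A$ says that
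\[
I_i\otimes e_{i+2}A\to V_i\otimes e_{i+1}A\to e_iA\to S_i\to0
\]
is exact, which gives (1). Since $H_0K_i(N)=N_i/V_iN_{i+1}$, generation in (2) follows by descending induction on $i$. Let $N'$ be the kernel of the resulting surjection from a sum of modules $Ae_j$ to $N$. If all $H_1K_i(N)$ vanish, the long exact sequence shows that all $H_0K_i(N')$ vanish, so $N'=0$ by the same induction.
\end{proof}

\section{Helices and adjoint functors}

In this section we prove Theorem~\ref{thm:adjoint}. We begin with the definition of a helix from \cite{CN}, written out in our notation.

\begin{definition}
A \emph{helix of length $n\geq2$ over $A$} is a sequence $\uL$ in an abelian category with $\End\cE_i=D_i$, together with bimodule maps $V_i\to\Hom(\cE_{i+1},\cE_i)$ and exact sequences
\begin{equation}\label{eq:helix}
0\to U_i^n\otimes\cE_{i+n}\to\cdots\to U_i^2\otimes\cE_{i+2}\to U_i^1\otimes\cE_{i+1}\to\cE_i\to0.
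\end{equation}
Here the $U_i^p$ are finite dimensional, $U_i^1=V_i$, $U_i^2=I_i$, and the differentials leaving these two terms are given by the action of the last tensor factor. The helix is \emph{complete} if the bimodule maps are bijective.
\end{definition}

Since (\ref{eq:helix}) is a complex, the relations $I_i$ act as zero, so we get a homomorphism $A\to B=\End(\uL)_{\geq0}$.

A right module over an indexed algebra $C$ is \emph{torsion} if each cyclic submodule vanishes in large degrees. By local finiteness, this means that it is a union of finite length submodules. The category $\Proj C$ is the quotient of the category $\Gr C$ of right modules by the torsion modules.

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
For $j\geq i+m+n$, every term of (\ref{eq:helix}) is acyclic for $\Hom(\cE_j,-)$, so this functor preserves its exactness. The last three terms of the resulting sequence are those of $K_i(Be_j)$. Hence
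\begin{equation}\label{eq:tor}
\Tor_0^A(S_i,Be_j)=\Tor_1^A(S_i,Be_j)=0\qquad(j\geq i+m+n).
\end{equation}
In particular $B_{ij}=V_iB_{i+1,j}$ for such $j$. Thus $(e_iC)_{>i}$ is a finitely generated $C$-module for $C=B$, as it is for $C=A$. Finite length $C$-modules are therefore finitely presented. If a cyclic module is an extension of torsion modules, its quotient term has finite length, so its submodule term is finitely generated and has finite length too. It follows that torsion modules are closed under extensions. They are clearly closed under subquotients and sums, so they form a localizing subcategory.

Now $\Proj C$ is the localization of $\Gr C$ at the maps with torsion kernel and cokernel. Restriction of scalars preserves such maps. By (\ref{eq:tor}), the $B$-modules $T\otimes_AB$ and $\Tor_1^A(T,B)$ are torsion for $T=S_i$, and hence, by extensions and direct limits, for all torsion $T$. The long exact sequence of $\Tor$ shows that $-\otimes_AB$ also preserves such maps. Both functors therefore descend to the localizations, along with the unit and counit of their adjunction.
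\end{proof}

\section{Mutations on an elliptic curve}\label{sec:mutation}

In this section we prove the lemma on evaluation maps. We work in $D^b(X)$ and write $\Hom^p(\cE,\cF)=\Hom(\cE,\cF[p])$. An object $\cE$ is \emph{simple} if $\End\cE=k$. Torsion sheaves count as semistable of slope $\mu=\infty$. The following facts are standard; see \cite{Ati} and \cite[Section 1.2]{Pol04}.

\begin{itemize}
\item Serre duality: composition followed by the trace is a perfect pairing $\Hom(\cE,\cF)\times\Hom^1(\cF,\cE)\to\Hom^1(\cE,\cE)\to k$.
\item Riemann--Roch: $\chi(\cE,\cF)=\rk\cE\deg\cF-\deg\cE\rk\cF$. We also regard $\chi$ as an alternating form on the \emph{classes} $(\rk,\deg)\in\bZ^2$.
\item If $\cE,\cF$ are semistable sheaves with $\mu(\cE)<\mu(\cF)$, then $\Hom(\cF,\cE)$ and $\Ext^1(\cE,\cF)$ vanish.
\item Every object is a direct sum of shifts of semistable sheaves, and every semistable sheaf is an iterated extension of stable, hence simple, sheaves of the same slope. In particular, a simple object is a shift of a semistable bundle or of a skyscraper sheaf $k(x)$, and an indecomposable bundle of coprime rank and degree is simple.
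\item For irrational $\theta$, the objects $\cF\oplus\cG[1]$, where $\cF$ is a sum of semistable sheaves of slopes $>\theta$ and $\cG$ is a sum of semistable sheaves of slopes $<\theta$, form the heart $\sC^\theta$ of a bounded t-structure.
\end{itemize}
The categories $\sC^\theta$ are the \emph{noncommutative elliptic curves} of \cite{Pol04}.

The next lemma is known: it follows from the invertibility of spherical twists \cite[Proposition 2.10]{ST}, and we refer also to \cite[Proposition 7.1]{BP}. We include a direct proof.

\begin{lemma}\label{lem:cone}
Let $\cE,\cF\in D^b(X)$ be simple, with $V:=\Hom(\cE,\cF)\neq0$ and $\Hom^p(\cE,\cF)=0$ for $p\neq0$. Form the triangle
\[
\cG\xrightarrow{\ \iota\ }V\otimes\cE\xrightarrow{\ \ev\ }\cF\xrightarrow{\ \delta\ }\cG[1].
\]
\begin{enumerate}
\item The map $\iota$ induces $V^*\cong\Hom(\cG,\cE)$, and $\Hom^p(\cG,\cE)=0$ for $p\neq0$.
\item The object $\cG$ is simple.
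\item Let $\sC$ be $\Coh(X)$ or $\sC^\theta$. If $\cE,\cF\in\sC$, then $\ev$ is a monomorphism or an epimorphism in $\sC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\Hom^p(\cE,\cE)$ is $k$ for $p=0,1$ and zero otherwise. By Serre duality, $\Hom^p(\cF,\cE)=0$ for $p\neq1$, and $\ev$ induces an isomorphism $\Hom^1(\cF,\cE)\to V^*\otimes\Hom^1(\cE,\cE)$. Now use the long exact sequence of $\Hom(-,\cE)$.

(2) By (1), $\cG\neq0$, and for any $f\in\End\cG$ there is $a\in\End V$ with $\iota f=(a\otimes1)\iota$. Complete $(f,a\otimes1)$ to an endomorphism of the triangle. Its third component is a scalar $c$, so $(f-c)[1]\circ\delta=0$. Hence $f-c=h\iota$ for some $h\colon V\otimes\cE\to\cG$. But $\Hom(\cE,\cG)=\Hom^1(\cG,\cE)^*=0$, so $f=c$.

(3) The kernel and cokernel of $\ev$ are the cohomology objects of $\cG$ in degrees $0$ and $1$ with respect to $\sC$. By (2), $\cG$ is a shift of a semistable sheaf, so it lies in a single shift of $\sC$.
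\end{proof}

Let $\cE,\cF,\cG$ be sheaves. The \emph{left mutation} $L_\cE\cF$ is defined when $\Ext^1(\cE,\cF)=0$ and $\Hom(\cE,\cF)\otimes\cE\to\cF$ is surjective, and is the kernel of this map. The \emph{right mutation} $R_\cE\cG$ is defined when $\Ext^1(\cG,\cE)=0$ and $\cG\to\Hom(\cG,\cE)^*\otimes\cE$ is injective, and is the cokernel. A \emph{mutation sequence} is an exact sequence
\begin{equation}\label{eq:mutation}
0\to\cG\to V\otimes\cE\to\cF\to0
\end{equation}
which exhibits $\cG$ as $L_\cE\cF$, where $\cE,\cF$ are simple bundles.

\begin{corollary}\label{cor:mutation}
\leavevmode
\begin{enumerate}
\item In a mutation sequence, $\cG$ is a simple bundle, $\cF=R_\cE\cG$, and $\dim V=\chi(\cE,\cF)=\chi(\cG,\cE)$. The dual of a mutation sequence is a mutation sequence.
\item Simple bundles $\cE,\cF$ with $\chi(\cE,\cF)\rk\cE>\rk\cF$ fit into a mutation sequence (\ref{eq:mutation}). So do simple bundles $\cG,\cE$ with $\chi(\cG,\cE)\rk\cE>\rk\cG$.
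\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) restates Lemma~\ref{lem:cone}(1),(2). In (2), we have $\chi(\cE,\cF)>0$, so $\mu(\cE)<\mu(\cF)$ and $\Ext^1(\cE,\cF)=0$. The ranks prevent $\ev$ from being injective, so it is surjective by Lemma~\ref{lem:cone}(3). The last assertion follows by duality.
\end{proof}

\section{Elliptic helices of period 3 and their construction}

In this section we construct the helices of Theorem~\ref{thm:examples}. By Serre duality, the sheaves called elliptically exceptional in \cite{BP,CN} are the simple ones, so the definition used in \cite{CN} takes the following form.

\begin{definition}
An \emph{elliptic helix of period 3} is a sequence $\uL$ of simple sheaves on $X$ such that $\Ext^1(\cL_i,\cL_j)=0$ for $i<j$, and such that $L_{\cL_i}L_{\cL_{i+1}}\cL_{i+2}$ is defined and isomorphic to $\cL_{i-1}$ for all $i$.
\end{definition}

Each $\cL_i$ is a bundle. Indeed, if it were a skyscraper sheaf, then so would be $\cL_{i+1}$, which it generates, and $\Ext^1(\cL_i,\cL_{i+1})$ would be non-zero. Writing $\cL'_i=L_{\cL_i}\cL_{i+1}$, the second condition thus amounts to two families of mutation sequences
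\begin{gather}
0\to\cL'_i\to\Hom(\cL_i,\cL_{i+1})\otimes\cL_i\to\cL_{i+1}\to0,\label{eq:a}\\
0\to\cL_{i-1}\to\Hom(\cL_i,\cL'_{i+1})\otimes\cL_i\to\cL'_{i+1}\to0.\label{eq:b}
\end{gather}
By Corollary~\ref{cor:mutation}(1), dualizing exchanges the two families. Hence $(\cL_{-i}^*)_{i\in\bZ}$ is again an elliptic helix of period 3, which we call the \emph{dual helix}. Its endomorphism algebra is the opposite of $\End(\uL)$, with the indices negated.

\begin{proposition}\label{prop:exist}
Let $d,\cL_0,\cL'_1,\cL_1$ be as in Theorem~\ref{thm:examples}. Define $v_i\in\bZ^2$ for $i\in\bZ$ by $v_0=(1,0)$, $v_1=(1,d)$ and
\begin{equation}\label{eq:recursion}
v_{i-1}+v_i+v_{i+1}=dv_i.
\end{equation}
There is a unique elliptic helix of period 3 with terms $\cL_0$, $\cL_1$ and $\cL_2=R_{\cL_1}\cL'_1$. The class of $\cL_i$ is $v_i$, and $\dim\Hom(\cL_i,\cL_{i+1})=d$.
\end{proposition}

\begin{proof}
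Applying $\chi(v_i,-)$ to (\ref{eq:recursion}) gives $\chi(v_i,v_{i+1})=\chi(v_{i-1},v_i)$, so all these numbers equal $d$. The first coordinates $r_i$ of the $v_i$ satisfy $r_0=r_1=1$ and $r_{i+1}-r_i=r_i-r_{i-1}+(d-3)r_i$. Thus $1=r_1\leq r_2\leq\cdots$ and $r_{1-i}=r_i$, so all $r_i$ are positive.

We construct simple bundles $\cL_i$ of class $v_i$ and $\cL'_i$ of class $v_{i-1}+v_i$. The three given bundles are of this kind. Suppose we have $\cL_{i-1},\cL'_i,\cL_i$. Then $\chi(\cL'_i,\cL_i)=\chi(\cL_{i-1},\cL_i)=d$, and the classes
\[
dv_i-(v_{i-1}+v_i)=v_{i+1},\qquad dv_i-v_{i-1}=v_i+v_{i+1}
\]
have positive rank. Corollary~\ref{cor:mutation} therefore produces $\cL_{i+1}$ and $\cL'_{i+1}$, together with (\ref{eq:a}) and (\ref{eq:b}). We do this for $i=1,2,\ldots$.

Likewise, given $\cL_i,\cL'_{i+1},\cL_{i+1}$, we have $\chi(\cL_i,\cL_{i+1})=\chi(\cL_i,\cL'_{i+1})=d$, and $v_{i-1}+v_i$ and $v_{i-1}$ have positive rank. The corollary now produces $\cL'_i$ and $\cL_{i-1}$ with the same two sequences. We do this for $i=0,-1,\ldots$.

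Since $\chi(v_i,v_{i+1})>0$, the slopes of the $\cL_i$ increase strictly. This gives the required $\Ext$ vanishing, and $\dim\Hom(\cL_i,\cL_{i+1})=d$. For uniqueness, note that three consecutive terms of any elliptic helix determine the preceding term by two left mutations and, by Corollary~\ref{cor:mutation}(1), the following term by two right mutations.
\end{proof}

\section{The endomorphism algebra and its quadratic part}

In this section we prove Theorem~\ref{thm:cubic}. Let $\uL$ be any elliptic helix of period 3 and $B=\End(\uL)$. By Serre duality, $B_{ij}=0$ for $i>j$. The \emph{quadratic part} of $B$ is the quadratic algebra $A$ with
\[
V_i=B_{i,i+1},\qquad I_i=\ker(V_i\otimes V_{i+1}\to B_{i,i+2}).
\]
Any general statement we prove about $A$ and $B$ also holds with left and right exchanged, since we may apply it to the dual helix.

Recall that $\cE_i=\cL_{-i}$, and put $\cM_i=\cL'_{-i-1}$. The mutation sequences (\ref{eq:a}) and (\ref{eq:b}) become
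\begin{gather}
0\to\cM_i\to V_i\otimes\cE_{i+1}\to\cE_i\to0,\label{eq:first}\\
0\to\cE_{i+3}\xrightarrow{\ w_i\ }I_i\otimes\cE_{i+2}\to\cM_i\to0.\label{eq:second}
\end{gather}
Here we have identified $\Hom(\cE_{i+2},\cM_i)$ with $I_i$ by applying $\Hom(\cE_{i+2},-)$ to (\ref{eq:first}). Splicing them gives the exact sequence
\begin{equation}\label{eq:splice}
0\to\cE_{i+3}\xrightarrow{\ w_i\ }I_i\otimes\cE_{i+2}\to V_i\otimes\cE_{i+1}\to\cE_i\to0,
\end{equation}
which makes $\uL$ a complete helix of length 3 over $A$. We regard $w_i$ as an element of $I_i\otimes V_{i+2}$. Everything rests on the following computation.

\begin{proposition}\label{prop:homology}
We have $W_i^3=kw_i$ and $W_i^p=0$ for $p>3$. Furthermore,
\[
H_pK_i(Be_j)=\begin{cases}k&\text{if }(p,j)=(0,i)\text{ or }(1,i+3),\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
By definition, $W_i^{p+1}$ is the kernel of the map
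\[
W_i^p\otimes V_{i+p}\to W_i^{p-1}\otimes B_{i+p-1,i+p+1}.
\]
Applying the left exact functors $\Hom(\cE_{i+3},-)$ and $\Hom(\cE_{i+4},-)$ to (\ref{eq:splice}) thus gives $W_i^3=kw_i$ and $W_i^4=0$. Consequently, $K_i(Be_j)$ is $\Hom(\cE_j,-)$ applied to (\ref{eq:splice}). By left exactness it has no homology in degrees $p\geq2$.

The cases $j\leq i+1$ are immediate, so let $j\geq i+2$. By (\ref{eq:first}), $H_0$ embeds in $\Ext^1(\cE_j,\cM_i)$. This group vanishes for $j=i+2$ because (\ref{eq:second}) is a mutation sequence. For $j>i+2$ it is a quotient of $I_i\otimes\Ext^1(\cE_j,\cE_{i+2})=0$, as $X$ is a curve.

Finally, $H_1$ is the cokernel of $I_i\otimes\Hom(\cE_j,\cE_{i+2})\to\Hom(\cE_j,\cM_i)$. For $j=i+2$ this map is bijective. For $j>i+2$ its cokernel is $\Ext^1(\cE_j,\cE_{i+3})$ by (\ref{eq:second}), and this is $k$ if $j=i+3$ and zero if $j>i+3$.
\end{proof}

Elements $g_i\in A_{i,i+3}$ form a \emph{normal family} if $g_iA_{i+3,j+3}=A_{ij}g_j$ for all $i,j$. The element $g_i$ is \emph{regular} if multiplication by it is injective on $Ae_i$ and on $e_{i+3}A$.

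\begin{theorem}\label{thm:divisor}
The map $A\to B$ is surjective, its kernel $J$ is generated by a normal family of regular elements $g_i\in A_{i,i+3}$, and $A$ is Koszul.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:homology} and Lemma~\ref{lem:nakayama}(2), the $A$-module $Be_j$ is generated by $e_j$, which is surjectivity. Apply $K_i$ to
\[
0\to Je_j\to Ae_j\to Be_j\to0.
\]
The map $Ae_j\to Be_j$ is an isomorphism on $H_0$, and we know that $H_1K_i(Ae_j)=0$ and $H_2K_i(Be_j)=0$. The long exact sequence gives
\[
H_0K_i(Je_j)\cong H_1K_i(Be_j),\qquad H_1K_i(Je_j)=0.
\]
The first space is $k$ for $i=j-3$ and zero otherwise. By Lemma~\ref{lem:nakayama}(2), $Je_j$ is free on a single element $g_{j-3}\in A_{j-3,j}$. In other words,
\begin{equation}\label{eq:divisor}
0\to Ae_{j-3}\xrightarrow{\ \cdot g_{j-3}\ }Ae_j\to Be_j\to0
\end{equation}
is exact. Exchanging left and right, $e_iJ$ is free on an element of $J_{i,i+3}=kg_i$. Hence the $g_i$ are regular, and $g_iA_{i+3,j+3}=J_{i,j+3}=A_{ij}g_j$.

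For $p\geq2$, Proposition~\ref{prop:homology} and (\ref{eq:divisor}) show that $H_pK_i(Ae_j)$ is a quotient of $H_pK_i(Ae_{j-3})$. Since $K_i(Ae_j)=0$ for $j<i$, these groups all vanish by induction on $j$. Together with Lemma~\ref{lem:nakayama}(1), this says that $A$ is Koszul.
\end{proof}

As in \cite{CN}, we follow \cite[Definition 7.1]{MN} and call $A$ \emph{AS-regular of dimension three and Gorenstein parameter three} if each $S_i$ has projective dimension three, and $\Ext^p_A(S_i,e_jA)$ is $k$ for $(p,j)=(3,i+3)$ and zero otherwise. We call $A$ \emph{3-periodic} if there are isomorphisms $A_{ij}\cong A_{i+3,j+3}$ compatible with multiplication. Both properties come from the tensors $w_i$, by the usual argument going back to Artin--Schelter \cite{AS}.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Theorem~\ref{thm:divisor} gives (4), Koszulity and surjectivity. Theorem~\ref{thm:adjoint} applies to (\ref{eq:splice}) with $m=1$, which completes (2).

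Lemma~\ref{lem:cone}(1), applied to (\ref{eq:second}), says that $w_i$ is a non-degenerate tensor in $I_i\otimes V_{i+2}$, that is, it induces $I_i^*\cong V_{i+2}$. The definition of the line $kw_i=(I_i\otimes V_{i+2})\cap(V_i\otimes I_{i+1})$ is left-right symmetric, so $w_i$ is also non-degenerate in $V_i\otimes I_{i+1}$.

Write $w_i=xQz$, where the row $x$ is a basis of $V_i$, the column $z$ is a basis of $V_{i+2}$, and $Q$ is an $a\times c$ matrix with entries in $V_{i+1}$. By non-degeneracy, $xQ$ is a basis of $I_i$ and $Qz$ is a basis of $I_{i+1}$. The Koszul resolution of $S_i$ is therefore
\[
0\to e_{i+3}A\xrightarrow{\ z\cdot\ }(e_{i+2}A)^c\xrightarrow{\ Q\cdot\ }(e_{i+1}A)^a\xrightarrow{\ x\cdot\ }e_iA.
\]
The functor $\bigoplus_j\Hom_A(-,e_jA)$ turns it into
\[
0\to Ae_i\xrightarrow{\ \cdot x\ }(Ae_{i+1})^a\xrightarrow{\ \cdot Q\ }(Ae_{i+2})^c\xrightarrow{\ \cdot z\ }Ae_{i+3}.
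\]
This is the Koszul complex of the one dimensional left module in degree $i+3$, and it is a resolution by Theorem~\ref{thm:divisor} for the dual helix. Hence $A$ is AS-regular as claimed.

Next, $w_i\in V_i\otimes I_{i+1}$ and $w_{i+1}\in I_{i+1}\otimes V_{i+3}$ are both non-degenerate. So there are isomorphisms $\phi\colon V_i\to V_{i+3}$ such that $u\otimes u'\otimes u''\mapsto u'\otimes u''\otimes\phi(u)$ sends $w_i$ to $w_{i+1}$. Three such rotations give $\phi^{\otimes3}(w_i)=w_{i+3}$. Since $I_i$ is the space of contractions of $w_i$ with $V_{i+2}^*$, we get $\phi^{\otimes2}(I_i)=I_{i+3}$. Thus $A$ is 3-periodic, and (1) is proved.

In the situation of (3), periodicity and non-degeneracy show that all $V_i$ and $I_i$ have dimension $d$. The Koszul resolution gives
\[
\dim A_{ij}-d\dim A_{i+1,j}+d\dim A_{i+2,j}-\dim A_{i+3,j}=\delta_{ij}.
\]
By induction $\dim A_{ij}$ depends only on $j-i$, and the first series follows. The second follows from (\ref{eq:divisor}).
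\end{proof}

\section{The noncommutative elliptic curve}

In this section we finish the proof of Theorem~\ref{thm:examples}. A right $B$-module is \emph{coherent} if it is finitely generated and every map to it from a finite sum of modules $e_jB$ has finitely generated kernel. The algebra $B$ is \emph{right coherent} if all $e_iB$ and $S_i$ are coherent. In this case $\cohproj B$ is the category of coherent modules modulo the finite dimensional ones.

\begin{theorem}[{\cite[Lemma 2.1, Proposition 2.3, Theorem 2.4]{Pol05}}]\label{thm:serre}
Let $\uL$ be a sequence in a $\Hom$-finite $k$-linear abelian category $\sC$, with $\End\cL_n=k$. Suppose $\uL$ is \emph{ample}, in the sense that
\begin{enumerate}
\item for each epimorphism $f$, the map $\Hom(\cL_n,f)$ is surjective for $n\ll0$, and
\item for each $m$, every object is a quotient of a finite direct sum of objects $\cL_n$ with $n\leq m$.
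\end{enumerate}
Then $B=\End(\uL)_{\geq0}$ is right coherent and $\cohproj B\simeq\sC$.
\end{theorem}

A general criterion for ampleness in $\sC^\theta$ is contained in the proof of \cite[Theorem 3.5]{Pol04}. We prove the case we need from Lemma~\ref{lem:cone}.

\begin{proposition}\label{prop:ample}
The number $\theta$ in Theorem~\ref{thm:examples} is irrational, and the helix $\uL$ of Proposition~\ref{prop:exist} is ample in $\sC^\theta$.
\end{proposition}

\begin{proof}
Let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=d-1$, so that $\theta=-d/(\lambda-1)$. As $\lambda$ is an algebraic unit other than $\pm1$, both $\lambda$ and $\theta$ are irrational.

The function $\rho=\deg-\theta\rk$ is additive, and positive on non-zero objects of $\sC^\theta$. Put $\rho_n=\rho(\cL_n)$ and $r_n=\rk\cL_n$. Then $\rho_0=|\theta|$ and $\rho_1=|\theta|\lambda$, so (\ref{eq:recursion}) gives $\rho_n=|\theta|\lambda^n$. Hence $\cL_n\in\sC^\theta$, and $\mu(\cL_n)=\theta+\rho_n/r_n$ tends to $\theta$ as $n\to-\infty$. Riemann--Roch reads
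\begin{equation}\label{eq:rr}
\chi(\cL_n,\cF)=r_n\rho(\cF)-\rho_n\rk\cF.
\end{equation}
Taking $\cF=\cL_{n+1}$ gives $d<\lambda r_n\rho_n$, so $r_n\rho_n>d/\lambda>1$.

It suffices to show, for each $\cF\in\sC^\theta$ and all $n\ll0$, that $\Hom^1(\cL_n,\cF)=0$ and that $\ev\colon\Hom(\cL_n,\cF)\otimes\cL_n\to\cF$ is an epimorphism. This pair of properties passes to extensions, so we may assume $\End\cF=k$. Then $\cF$ is either a semistable sheaf of slope $>\theta$, or $\cG[1]$ with $\cG$ semistable of slope $<\theta$. In both cases, comparing slopes gives $\Hom^p(\cL_n,\cF)=0$ for $p\neq0$ and $n\ll0$. By (\ref{eq:rr}),
\[
\rho\bigl(\Hom(\cL_n,\cF)\otimes\cL_n\bigr)=\rho_n\,\chi(\cL_n,\cF)>\frac d\lambda\,\rho(\cF)-\rho_n^2\rk\cF,
\]
and this exceeds $\rho(\cF)$ for $n\ll0$. Thus $\Hom(\cL_n,\cF)\neq0$ and $\ev$ is not a monomorphism. By Lemma~\ref{lem:cone}(3), it is an epimorphism.
\end{proof}

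\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Proposition~\ref{prop:exist} gives existence, uniqueness and $\dim B_{i,i+1}=d$. By Proposition~\ref{prop:ample} and Theorem~\ref{thm:serre}, $B$ is right coherent and $\cohproj B\simeq\sC^\theta$. It is also left coherent, because the twisted dual helix $(\cL_1\otimes\cL_{1-i}^*)_{i\in\bZ}$ arises from bundles with the same ranks and degrees as $\cL_0,\cL'_1,\cL_1$.

To see that $B$ is not noetherian, we count dimensions as in Stephenson--Zhang \cite{SZ}. Let $b_n=\dim B_{i,i+n}$. By Theorem~\ref{thm:cubic}(3),
\[
\sum_{n\geq1}b_nt^n=\frac{dt}{1-(d-1)t+t^2}.
\]
Induction gives $b_{n+1}\geq2b_n$ for $n\geq1$, so $b_n>b_{n-1}+\cdots+b_1$. We may therefore choose $x_n\in B_{i,i+n}$ successively with $x_n\notin x_1B+\cdots+x_{n-1}B$. Hence $e_iB$ is not noetherian, and the same argument applies to $Be_i$.
\end{proof}

\end{document}
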